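\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\Os}{\mathcal{O}^*}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\Cn}{\mathcal{C}(n)}
\newcommand{\NF}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Jac}{Jac}

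\title{Optimal Height Bounds in the Rational Positivstellensatz\\ for Finite Semialgebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the worst-case bitsize of the coefficients in rational sums-of-squares certificates of positivity on a finite semialgebraic set whose equations generate a zero-dimensional ideal. For input in $n$ variables, of degree $d$ and bitsize $\tau$, Baldi, Krick and Mourrain obtained a bound that is cubic in the B\'ezout number $d^n$. They assume that the ideal is radical and, to bound the multipliers of the equations, that these form a graded basis.

First, we prove the bound $\Ot(d^n)\,\tau$ for all the coefficients of a certificate, with neither assumption.

Second, when the ideal is radical or the equations have no zeros at infinity, we obtain this bound with squares of polynomials of degree at most $n(d-1)$, whose number is at most the dimension of the quotient algebra, plus one for each inequality.

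Finally, we construct radical ideals with a graded basis for which every certificate, of any degree, has coefficients of bitsize at least $d^n\tau/16$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A Positivstellensatz certifies the positivity of a polynomial on a semialgebraic set by an identity involving Sums of Squares (SoS). Under an Archimedean hypothesis, Putinar's theorem \cite{Put} provides such an identity without denominators, and this is the basis of the moment/SoS hierarchy in polynomial optimization \cite{Las}. To verify a certificate in exact arithmetic, one wants its coefficients to be rational and of moderate size. The size is not controlled by the degree alone \cite{OD,RW}, so it has to be estimated separately.

\paragraph{The zero-dimensional setting.}
Let $n\ge1$, $d\ge 2$ and $\tau\ge1$, and let
\begin{equation}\label{eq:input}
f,\ g_1,\dots,g_r,\ h_1,\dots,h_s\ \in\ \ZZ[\x]=\ZZ[x_1,\dots,x_n]
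\end{equation}
have degree at most $d$ and height at most $\tau$. The \emph{height} $\hh$ of a rational number, polynomial or matrix is the largest base-2 logarithm of the least common denominator and of the absolute values of the corresponding numerators. We assume that $\bh=\{h_1,\dots,h_s\}$ generates a zero-dimensional ideal $I\subset\QQ[\x]$, meaning that $D:=\dim\QQ[\x]/I$ is finite (possibly $0$). We put
\[
S=\{\xi\in\RR^n : g_i(\xi)\ge0 \text{ for all } i,\ h_j(\xi)=0\text{ for all } j\}.
\]
Baldi, Krick and Mourrain \cite[Theorem A]{BKM} proved that $f$ has a rational SoS representation if
\begin{equation}\label{eq:P}
f>0\text{ on }S,\qquad\text{or}\qquad f\ge 0\text{ on }S\ \text{ and }\ (I:f)+(f)=(1). \tag{P}
\end{equation}
For $I$ radical, \eqref{eq:P} just says that $f\ge0$ on $S$. In general nonnegativity does not suffice, as $f=x$ and $I=(x^2)$ show.

Their quantitative result \cite[Theorem C]{BKM} concerns radical ideals. Let $B$ be a monomial basis of $\QQ[\x]/I$, let $\deg(B)$ be the largest degree in $B$, and let $\delta=\max\{d,\deg(B)\}$. They bound the heights by $\Ot(d^{3n})\,\delta\tau$ in the SoS term and by $\Ot(d^{2n})\,\delta\tau$ in the multipliers of the $g_i$. They also bound the multipliers of the $h_j$ when $\bh$ is a \emph{graded basis}, that is, when each $p\in I$ can be written as $\sum p_jh_j$ with $\deg(p_jh_j)\le\deg(p)$. This leaves three questions.
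\begin{enumerate}
\item What is the correct power of the B\'ezout number $d^n$?
\item What are the heights when $I$ is not radical?
\item What are the heights of the multipliers of the equations when $\bh$ is not a graded basis?
\end{enumerate}
We answer all three. Below, $\Cn=(2n)^c$ for a suitable absolute constant $c$; this factor is polylogarithmic in $d^n$. We say that $\bh$ has \emph{no zeros at infinity} if the leading forms of the $h_j$ have no common zero in $\CC^n\setminus\{0\}$. A graded basis has this property, because $I$ contains a nonzero polynomial in each single variable.

\begin{theoremintro}[See Section \ref{sec:general}]\label{thm:A}
Let the data be as in \eqref{eq:input}, with $I$ an arbitrary zero-dimensional ideal, and assume \eqref{eq:P}. Then there are $\omega_k\in\QQ_{\ge0}$ and $q_{0,k},q_i,p_j\in\QQ[\x]$ such that
\begin{equation}\label{eq:cert}
f=\sum_k\omega_k\,q_{0,k}^2+\sum_{i=1}^r q_i^2\,g_i+\sum_{j=1}^s p_j\,h_j,
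\end{equation}
where
\begin{itemize}
\item all the $\omega_k$, $q_{0,k}$, $q_i$, $p_j$ have height at most $\Cn\,d^n(\tau+\log d)$;
\item all the terms have degree at most $\Cn\,d^n$, and at most $2n(d-1)+d$ if $\bh$ has no zeros at infinity.
\end{itemize}
\end{theoremintro}

Under either one of the two assumptions of \cite{BKM}, we can also keep the shape of their representation. We write $\langle B\rangle_\QQ$ for the span of $B$.

\begin{theoremintro}[See Section \ref{sec:special}]\label{thm:B}
In Theorem \ref{thm:A}, assume that $I\neq(1)$, and that $I$ is radical or $\bh$ has no zeros at infinity. Let $B$ be a monomial basis of $\QQ[\x]/I$ with $1\in B$ and $\deg(B)\le d^n$, and let $\delta=\max\{d,\deg(B)\}$. Then \eqref{eq:cert} holds with $1\le k\le D$, with $q_{0,k},q_i\in\langle B\rangle_\QQ$, and with all the heights at most
\[
\Cn\,d^{n-1}\,\delta\,(\tau+\log d).
\]
Furthermore, $\deg(p_jh_j)$ is at most
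\begin{itemize}
\item $\Cn\,d^n$ in all cases;
\item $d+\max\{2\deg(B),\,n(d-1)\}$ if $\bh$ has no zeros at infinity;
\item $\max\{\deg(f),\ 2\deg(B),\ 2\deg(B)+\deg(g_i):1\le i\le r\}$ if $\bh$ is a graded basis.
\end{itemize}
\end{theoremintro}

The bases used in \cite{BKM} satisfy these conditions. There is always such a basis with $\deg(B)\le n(d-1)$, by \eqref{eq:trace} below, and for it the heights are again at most $\Cn d^n(\tau+\log d)$. The next result shows that this is optimal up to a factor $\Cn\log d$, and that the general degree bound of Theorem \ref{thm:A} is optimal up to a factor $\Cn$.

\begin{theoremintro}[See Section \ref{sec:lower}]\label{thm:C}
Let $d\ge2$ and $r=0$. Consider identities $f=\sigma+\sum_j p_jh_j$ in $\RR[\x]$, with $\sigma$ a sum of squares.
\begin{enumerate}
\item[(a)] For all integers $n\ge1$ and $\tau\ge12$, there are data \eqref{eq:input} with $I$ radical, $\bh=\{h_1,\dots,h_n\}$ a graded basis and $f>0$ on $S$, such that in every such identity both $\sigma$ and $p_n$ have a coefficient of absolute value at least $2^{d^n\tau/16}$.
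\item[(b)] For all $n\ge2$, there are data \eqref{eq:input} satisfying \eqref{eq:P} such that in every such identity some $p_j$ has degree at least $d^n/2$.
\end{enumerate}
\end{theoremintro}

Part (b) is a classical type of example, compare \cite{GV}, and is included for completeness. We do not optimize the exponent $c$, and we make no claim about the cost of computing the certificates.

\subsection{Related works}

\paragraph{SoS representations on finite sets.}
Parrilo \cite{Par} constructed real representations for radical ideals by interpolation, and Hua and Qu \cite{HQ} used square roots in the quotient algebra to allow multiple roots. Rational representations were obtained in \cite{KMS} for one variable and in \cite{BKM} in general. We borrow from these works the use of local square roots, and the reduction of the second case of \eqref{eq:P} to the first by an idempotent.

\paragraph{Heights of rational SoS representations.}
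For radical zero-dimensional gradient ideals, bounds polynomial in $d^n$ were given in \cite{MSV}. Certificates of a different form, based on rational univariate representations, are analyzed in \cite{BKTZ}. Sums of squares with prescribed denominators in reduced finite $\ZZ$-algebras appear in \cite[Appendix N]{Mei}. As far as we know, the bounds of \cite{BKM} were the best available for \eqref{eq:cert}, and Theorem \ref{thm:B} divides the largest of them by about $d^{2n}$. Like these works, we round a strictly feasible real certificate, an idea developed in \cite{PP,MS}.

\paragraph{Heights in elimination theory.}
The bound of Theorem \ref{thm:A} has the same order as that of the arithmetic Nullstellensatz \cite{KPS,DKS}, which corresponds to $I=(1)$. Residues and trace formulas are used for effective division in \cite{BY,KPS}. Sombra and Yger \cite{SY} gave an arithmetic version of Jelonek's elimination theorem \cite{Jel} and deduced height bounds for residues that are quadratic in $d^n$. We need estimates that are linear in $d^n$. We prove them for the absolute values of local residues (Proposition \ref{prop:nbhd}) and for membership in zero-dimensional ideals (Theorem \ref{thm:div}).

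\paragraph{Lower bounds.}
The bitsize lower bounds of \cite{OD,RW} concern certificates of bounded degree, and it is observed in \cite{BKM} that they do not apply to graded bases. Theorem \ref{thm:C}(a) holds in every degree and under all the hypotheses of \cite[Theorem C]{BKM}. It uses a variant of Mignotte's polynomials with close roots \cite{Mig}.

\subsection{Application to discrete polynomial optimization}

Every rational strict lower bound for $f$ on $S$ can be certified with coefficients whose size is linear in the precision, whatever the multiplicities of the minimizers.

\begin{corollary}
Let the data be as in \eqref{eq:input}, with $I$ zero-dimensional, and let $\gamma\in\QQ$ satisfy $f>\gamma$ on $S$. Then $f-\gamma$ has a representation \eqref{eq:cert} with heights at most $\Cn\,d^n(\tau+\hh(\gamma)+\log d)$. If $\bh$ has no zeros at infinity, it is a feasible point of the SoS relaxation of order $n(d-1)+\lceil d/2\rceil$.
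\end{corollary}

This is Theorem \ref{thm:A} applied to $\nu^2(f-\gamma)$, where $\nu$ is the denominator of $\gamma$.

\subsection{Proof strategy and structure of the manuscript}

Three standard steps cost an extra factor $d^n$: separating the roots, solving linear systems in the quotient algebra, and computing an exact Cholesky factorization. We replace each of them.

Section \ref{sec:quot} fixes a complete intersection $J=(F_1,\dots,F_n)\subset I$ and bounds the determinants in Cramer's rule directly, rather than their entries. Section \ref{sec:div} bounds the multipliers in ideal membership: we solve the problem over $\RR$ and at each prime, and then glue the solutions. In Section \ref{sec:real} we show that the roots of $J$ lie in distinct components of $\{\max|F_i|<\rho\}$ for some $\rho$ with $\log(1/\rho)=\Ot(d^n)\tau$, regardless of their multiplicities. Residues on these components give a real certificate with small coefficients.

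Section \ref{sec:special} rounds this certificate so that the Gram matrix is a scalar matrix plus one of rank at most four. Its Cholesky factorization is then small, and Theorem \ref{thm:B} follows. For Theorem \ref{thm:A} the rounding errors have degree about $d^n$. Section \ref{sec:general} absorbs them using a $\ZZ$-basis of $\ZZ[\x]$ whose elements stay small on the roots. Section \ref{sec:lower} contains the examples.

\section{Height bounds in the quotient algebra}\label{sec:quot}

\subsection{Notation and preliminaries}

\begin{itemize}
\item Logarithms are in base 2, and
\[
N=d^n,\qquad \kappa=n(d-1),\qquad H=d^n(\tau+\log d).
\]
\item We write $X\lesssim Y$ or $X=\Os(Y)$ if $X\le(2n)^cY$ for an absolute constant $c$. When this notation occurs in a hypothesis, the constants in the conclusion depend on those in the hypothesis. Note that $N\log N\lesssim H$.
\item A rational polynomial is \emph{tame} if its degree is $\lesssim N$ and its height is $\lesssim H$. There are $2^{\Os(\log d)}$ monomials of degree $\lesssim N$. Sums and products of $\Os(1)$ tame polynomials are tame, and so are $n\times n$ determinants with tame entries.
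\item $\QQ[\x]_k$ is the space of polynomials of degree at most $k$. For an ideal $\mathfrak a$ we put $\mathfrak a_k=\mathfrak a\cap\QQ[\x]_k$, and $V(\mathfrak a)$ is its complex zero set. Ideals, subspaces and linear maps keep their names when extended to $\RR$ or $\CC$.
\item $\|p\|$ is the sum of the absolute values of the coefficients of $p$. Each coefficient is bounded by the maximum of $|p|$ on the unit torus. The Mahler measure $\mm(p)$ is the mean of $\log|p|$ on this torus. It is additive on products, is nonnegative on nonzero integer polynomials, and does not increase when $p$ is replaced by its leading coefficient in one variable. We have $\mm(a\prod(T-\theta_j))=\log|a|+\sum\log\max\{1,|\theta_j|\}$ and
\begin{equation}\label{eq:mahler}
\mm(p)\le\log\|p\|\le \mm(p)+\textstyle\sum_i\deg_{x_i}(p).
\end{equation}
\item The resultant of $m+1$ polynomials $P_i$ in $m$ variables, of formal degrees $d_i$, has degree $D_i=\prod_{j\ne i}d_j$ in the coefficients of $P_i$. By \cite[Lemma 1.3]{Som},
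\begin{equation}\label{eq:sombra}
|\Res(P_0,\dots,P_m)|\le\textstyle\prod_i\|P_i\|^{D_i}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:F}
There are $F_1,\dots,F_n$ generating a zero-dimensional ideal $J\subset I$, each of which is a combination, with coefficients in $\{0,\dots,N\}$, of at most $(d+1)^n$ products $\x^\alpha h_j$ of degree at most $d$. If $\bh$ has no zeros at infinity, the $F_i$ can be chosen of degree $d$ and without zeros at infinity.
\end{lemma}
\begin{proof}
Extract from $\bh$ a basis of its linear span. Suppose that all the components of $V(F_1,\dots,F_{i-1})$ have dimension $n-i+1\ge1$. There are at most $N$ of them, and the combinations that vanish on a given one form a proper subspace. A grid with $N+1$ points on each side is not covered by $N$ proper subspaces, and this gives $F_i$. For the last claim, apply the same argument to the leading forms of the products $x_l^{d-\deg h_j}h_j$, whose only common zero is the origin.
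\end{proof}

We fix $F=(F_1,\dots,F_n)$ and $J$. Thus $\log\|F_i\|\lesssim\tau+\log d$. Let $\Jac$ be the Jacobian determinant of $F$, and let $m_\zeta$ be the multiplicity of $\zeta\in V(J)$, so that $\sum m_\zeta\le N$.

For a polynomial $u$, let $\nabla u(\x,\y)$ be the row of divided differences obtained by changing one variable at a time, so that $u(\y)-u(\x)=\nabla u\cdot(\y-\x)$. Let $\nabla F$ be the matrix with rows $\nabla F_i$, and let $\Theta=\det\nabla F$, which has degree at most $\kappa$. Let $\Theta_i^u$ be the same determinant with $\nabla u$ in place of $\nabla F_i$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
(u(\y)-u(\x))\,\Theta=\sum_i(F_i(\y)-F_i(\x))\,\Theta_i^u,\qquad \deg\Theta_i^u\le\kappa+\deg(u)-d.
\end{equation}

Let $\mathcal O_\zeta$ be the ring of holomorphic germs at $\zeta$. Let $\res_\zeta(\varphi)$ be the Grothendieck residue of $\varphi\,d\x/(F_1\cdots F_n)$ at $\zeta$, and put $\res=\sum_{\zeta\in V(J)}\res_\zeta$. We use the following classical facts, see \cite[Chapter 5]{GH} and \cite{SS,Tsi}.
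\begin{itemize}
\item[(R1)] The functional $\res_\zeta$ vanishes on $J\mathcal O_\zeta$. For a deformation of $F$ with simple zeros, $\res_\zeta(\varphi)$ is the limit of the sum of $\varphi$ divided by the Jacobian, over the zeros that tend to $\zeta$. If $F$ maps an open set $U$ properly onto a polydisc and $\varphi$ is holomorphic on $U$, then $\sum_{\x\in U,\,F(\x)=\y}\varphi(\x)/\Jac(\x)$ extends from the regular values $\y$ to a holomorphic function on the polydisc.
\item[(R2)] (Trace formula.) For every polynomial $p$, with the residue taken in $\y$,
\begin{equation}\label{eq:trace}
p(\x)\equiv\res\big(p(\y)\,\Theta(\x,\y)\big)\mod J.
\end{equation}
In particular $\QQ[\x]_\kappa$ maps onto $\QQ[\x]/J$. Hence
\begin{equation}\label{eq:Ik}
I_k=J_k+\textstyle\sum_jh_j\,\QQ[\x]_\kappa\qquad\text{for }k\ge\kappa+d.
\end{equation}
\item[(R3)] If the $F_i$ have degree $d$ and no zeros at infinity, then $J_k=\sum F_i\,\QQ[\x]_{k-d}$ and $\dim\QQ[\x]/J=N$. Moreover, the image of $\QQ[\x]_{\kappa-1}$ in $\QQ[\x]/J$ is a hyperplane, on which $\res$ vanishes (Euler--Jacobi).
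\end{itemize}

\subsection{Bounds on elimination polynomials}

Both lemmas of this subsection take the lowest coefficient of a perturbed resultant, as in \cite{Can}. The first is a form of the arithmetic Perron theorem of \cite{DKS} that records multiplicities. Put
\[
F^t=\big(F_i+t(x_i^d-1)\big)_{1\le i\le n}.
\]
For all but finitely many $t$, this system has no zeros at infinity and has $N$ simple zeros, since this open condition holds for $(x_i^d-1)_i$.

\begin{lemma}\label{lem:perron}
Let $u\in\ZZ[\x]$ satisfy $\deg(u)\le nd$ and $\log\|u\|\lesssim\tau+\log d$. There are nonzero integer polynomials $R_u(t,\y,T)$, $E_u(\y,T)$ and $P_u(T)$, of norm at most $2^{\Os(H)}$, such that:
\begin{enumerate}
\item[(a)] $R_u$ is a nonzero element of $\ZZ[t]$ times $\prod(T-u(\xi))$, the product being over the solutions of $F^t(\xi)=\y$;
\item[(b)] for each $\y\in\CC^n$, the polynomial $E_u(\y,T)$ is divisible by $\prod(T-u(\xi))$, the product being over the isolated solutions of $F(\xi)=\y$, with multiplicities;
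\item[(c)] $P_u$ is divisible by $\prod_{\zeta\in V(J)}(T-u(\zeta))^{m_\zeta}$. In particular, $\min\{1,|u(\zeta)|\}^{m_\zeta}\ge1/\|P_u\|$ if $u(\zeta)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_u=\Res(T-u,F^t-\y)$, with formal degrees $nd,d,\dots,d$. Part (a) is Poisson's formula. The degree of $R_u$ is at most $(n^2+1)N$, and \eqref{eq:sombra} bounds $R_u$ by $2^{\Os(H)}$ on the unit torus. This bounds its norm.

Write $R_u=t^kE_u+O(t^{k+1})$ with $E_u\ne0$. An isolated solution of $F=\y$ of multiplicity $m$ is the limit of $m$ solutions of $F^t=\y$ as $t\to0$. Divisibility by monic polynomials of fixed degree passes to the limit, and this gives (b).

Let $E_u^\circ$ be the part of $E_u$ of lowest degree $\mu$ in $\y$. For each $a\in\CC^n$, the same limit argument applied to $t^{-\mu}E_u(ta,T)$ shows that the product in (c) divides $E_u^\circ(a,T)$. Take for $P_u$ any nonzero coefficient of a monomial in $\y$ in $E_u^\circ$. The last inequality follows from \eqref{eq:mahler} for the reciprocal polynomial of $P_u$.
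\end{proof}

The second lemma is the elimination theorem of \cite{Jel,SY}. We repeat its proof because we also need the bound on the roots.

\begin{lemma}\label{lem:elim}
There are tame, nonconstant, primitive polynomials $\phi_i\in\ZZ[x_i]$, $1\le i\le n$, and a matrix $A=(a_{ij})$ of tame polynomials, such that $\phi_i=\sum_ja_{ij}F_j$. Every root $\theta$ of $\phi_i$ satisfies $\log|\theta|\lesssim H/d$.
\end{lemma}
\begin{proof}
Take $i=1$ and put $\x'=(x_2,\dots,x_n)$. Let $z$ be a variable, let $U$ be an $n\times(n-1)$ matrix of variables, and put $K=\QQ(x_1,U)$ and $G=zF+U\x'$. The $F_j$ generate the unit ideal of $\QQ(x_1)[\x']$. Hence $\x'$ and $zF$ generate the $n$-dimensional $\QQ(x_1)$-algebra $\QQ(x_1)[\x',z]$. By Noether normalization with generic linear forms, $K[\x',z]$ is finite over the polynomial ring $K[G]$. The kernel of the map $K[z,\y]\to K[\x',z]$, $\y\mapsto G$, is therefore generated by a polynomial that is monic in $z$. Rescale it to
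\[
\Phi=\Phi_m(x_1,U)\,z^m+\sum_{l<m}\Phi_l(x_1,U,\y)\,z^l,
\]
primitive over $\ZZ[x_1,U]$.

Let $X=(1,x_2^d,\dots,x_n^d)$, and let $R$ be the resultant in $\x'$ of the $n$ polynomials $G-\y+tX$, of formal degree $d$. It is monic in $t$, hence nonzero, and it vanishes for $\y=G+tX$. So its lowest nonzero coefficient in $t$ lies in the above kernel, and is divisible by $\Phi$ over $\ZZ$ by Gauss's lemma. By \eqref{eq:sombra},
\[
\deg\Phi\le nd^{n-1}(d+1),\qquad \mm(\Phi)\le nd^{n-1}\log\big(\max_j\|F_j\|+n+1\big)\lesssim H/d .
\]
Then \eqref{eq:mahler} gives $\log\|\Phi\|\lesssim H$.

Take the coefficient of $z^m$ in the identity $\Phi(x_1,U,z,zF+U\x')=0$. Each term coming from $l<m$ contains some $F_j$. Thus $\Phi_m=\sum A_jF_j$, where the $A_j\in\ZZ[\x,U]$ have degree $\lesssim N$ and height $\lesssim H$. Now take the coefficient of the lexicographically largest monomial in $U$ that occurs in $\Phi_m$. On the left we get a nonzero element of $\ZZ[x_1]$ of Mahler measure at most $\mm(\Phi)$, which bounds its roots. Divide by its content, and multiply by $x_1$ if it is constant.
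\end{proof}

We write $(\phi)=(\phi_1,\dots,\phi_n)$ and $N_i=\deg\phi_i$.

\subsection{Reduction in the quotient algebra}

\begin{proposition}\label{prop:vol}
Let $k\ge\kappa+d$. There is a subspace $W\subset\QQ[\x]_k$ of codimension $N$ with
\[
\textstyle\sum_iF_i\,\QQ[\x]_{k-d}\ \subset\ W\ \subset\ J_k,
\]
and a nonzero alternating form $\Omega$ of top degree on $\QQ[\x]_k/W$ whose values on tuples of monomials are integers of height $\lesssim kH/d$. If $\bh$ has no zeros at infinity, then $W=J_k$. If $I$ is radical, such a form also exists on $\QQ[\x]_k/I_k$.
\end{proposition}
\begin{proof}
Let $\xi_1,\dots,\xi_N$ be the zeros of $F^t$ in a Galois extension of $\QQ(t)$. Put $P_i=R_{x_i^d}(t,0,T)$, and let $c_i\in\ZZ[t]$ be its leading coefficient in $T$. Consider the quantity
\[
|c_i|\prod_j\max\{1,|\xi_{j,i}|^d\}.
\]
By Gauss's lemma, it is at most $1$ for every valuation whose ring contains $\ZZ[t]$. By \eqref{eq:mahler}, it is at most $\|P_i\|$ for the usual absolute value, when $t$ is specialized to a general point of the unit circle. Put
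\[
V(p_1,\dots,p_N)=(c_1\cdots c_n)^{\lceil k/d\rceil}\det\big(p_l(\xi_j)\big)_{l,j}.
\]
Expanding the determinant, we see that the values of $V$ on monomials of degree at most $k$ are integral over $\ZZ[t]$, and are bounded by $N!\,2^{\Os(kH/d)}$ for $|t|=1$. By the trace formula for $F^t$, one of these values, say $V_0$, is nonzero. The values of $\Omega_t=V_0V$ on monomials are Galois invariant. They therefore lie in $\ZZ[t]$, and they have height $\lesssim kH/d$.

Let $\Omega$ be the lowest nonzero coefficient of $\Omega_t$ in $t$. For small $t\ne0$, the form $\Omega_t$ is decomposable, and its kernel $W_t$ consists of the polynomials that vanish at the zeros of $F^t$. Since the Grassmannian is closed, $\Omega$ is decomposable, and its kernel $W$ is the limit of $W_t$. As $W_t$ contains $F_i^t\,\QQ[\x]_{k-d}$, we get the first inclusion. If $p\in W$ is the limit of $p_t\in W_t$, then (R1) gives $\res(pu)=0$ for all polynomials $u$. Hence $p\in J$ by \eqref{eq:trace}. When there are no zeros at infinity, $W$ and $J_k$ have the same codimension by (R3).

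For $I$ radical, repeat the first paragraph over $\ZZ$ instead of $\ZZ[t]$, with the $D$ points of $V(I)$ and with $P_i=P_{x_i^d}$.
\end{proof}

\begin{corollary}\label{cor:cramer}
Let $W$ be as in Proposition \ref{prop:vol}, or let $W=I_k$ if $I$ is radical. Let $(v_l)$ be a finite family in $\ZZ[\x]_k$ with $\log\|v_l\|\lesssim\tau+\log d$. There are linear forms $c_l$ on $\QQ[\x]_k$ that vanish on $W$, at most $N$ of them nonzero, such that
\[
p\equiv\sum_lc_l(p)\,v_l\mod W\qquad\text{for all }p\in W+\sum_l\RR v_l .
\]
The matrix $(c_l(\x^\alpha))_{l,\alpha}$ has height $\lesssim kH/d$.
\end{corollary}
\begin{proof}
Choose a maximal subfamily that is independent modulo $W$, and complete it with monomials to a basis of $\QQ[\x]_k/W$. For $v_l$ in this subfamily, let $c_l$ be the corresponding coordinate; otherwise let $c_l=0$. By Cramer's rule, $c_l(\x^\alpha)$ is a quotient of two values of $\Omega$, with a fixed denominator. By multilinearity, these are integers of height $\lesssim kH/d+N(\tau+\log d)$.
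\end{proof}

\section{Height bounds for ideal membership}\label{sec:div}

\subsection{The case without zeros at infinity}

\begin{proposition}\label{prop:lowdiv}
Assume that $\bh$ has no zeros at infinity, and let $p\in I_k$. If $k\ge\kappa+d$, or if $\bh$ is a graded basis, then $p=\sum p_jh_j$ with
\[
\deg(p_jh_j)\le k,\qquad \hh(p_j)\le\hh(p)+\Os\big((1+k/d)H\big).
\]
\end{proposition}
\begin{proof}
In both cases $p$ lies in the span of the products $\x^\alpha h_j$ of degree at most $k$. In the first case this follows from \eqref{eq:Ik}, (R3) and Lemma \ref{lem:F}. Applying Corollary \ref{cor:cramer} to these products, in degree $k'=k+\kappa+d$, reduces us to the case $p\in J_k$.

Let $b_1,\dots,b_{N-1}$ be monomials of degree less than $\kappa$ that are independent modulo $J$. Then $\lambda=\Omega(b_1,\dots,b_{N-1},\cdot\,)$ is a linear form on $\QQ[\x]_{k'}/J_{k'}=\QQ[\x]/J$. By (R3) it is a nonzero multiple of $\res$. By \eqref{eq:trace}, applying $\lambda$ to $\Theta$ in the variables $\y$ gives a nonzero constant. Applying it to \eqref{eq:cramer} gives
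\[
\lambda(\Theta)\,p=\sum_i\lambda(\Theta_i^p)\,F_i .
\]
Since $\lambda$ vanishes in degree less than $\kappa$, we have $\deg\lambda(\Theta_i^p)\le k-d$. The height bound follows from Proposition \ref{prop:vol}. Finally, we express the $F_i$ in terms of the $h_j$ by Lemma \ref{lem:F}.
\end{proof}

\subsection{The case of an arbitrary zero-dimensional ideal}

Here and in Section \ref{sec:general}, we keep only the $h_j$ that occur in Lemma \ref{lem:F} or in a chosen basis of the span of $\bh$. This does not change $I$, and it gives $\log s\lesssim\log d$.

\begin{theorem}\label{thm:div}
Let $(v_j)$ be the family $\bh$ or $\bh\cup\{f^2\}$, and let $\mathfrak a$ be the ideal it generates. Every real polynomial $p\in\mathfrak a$ of degree $\lesssim N$ can be written as $\sum p_jv_j$, with
\[
\deg(p_j)\lesssim N,\qquad\|p_j\|\le2^{\Os(H)}\|p\|.
\]
If $p$ is rational, it has such an expression with $p_j$ rational, $\deg(p_j)\lesssim N$ and $\hh(p_j)\le\hh(p)+\Os(H)$.
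\end{theorem}

We will apply the following gluing lemma to each step of the chain $0\subset(\phi)\subset J\subset\mathfrak a$.

\begin{lemma}\label{lem:glue}
Let $\mathfrak b\subset\QQ[\x]$ be an ideal, and let $p,u_1,\dots,u_m\in\ZZ[\x]$ with $\log m\lesssim H$. Consider the congruence $p\equiv\sum z_ju_j \bmod\mathfrak b$ in the unknown vector of polynomials $z$. Let $k\lesssim N$, and let $\nu\ge1$ be an integer with $\log\nu\lesssim H$. Assume that:
\begin{enumerate}
\item[(i)] there is a real solution of degree at most $k$ and norm at most $2^{\Os(H)}\|p\|$;
\item[(ii)] for each prime $\ell$, there is a rational solution $z$ of degree at most $k$ such that $\nu z$ has coefficients in $\ZZ_{(\ell)}$;
\item[(iii)] each rational solution of degree at most $k$ of the homogeneous congruence is a linear combination of tame integer solutions of that congruence.
\end{enumerate}
Then there is a solution with denominator $\nu$, degree $\lesssim N$ and norm at most $2^{\Os(H)}\|p\|$.
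\end{lemma}
\begin{proof}
Assume that $p\neq0$. The integers $a$ for which the congruence for $a\nu p$ has an integer solution of degree at most $k$ form an ideal. By (ii) it lies in no prime ideal, so there is an integer solution $z$ for $\nu p$. Let $z'$ be the solution from (i). By (iii), $z-\nu z'=\sum t_lw_l$ with $t_l\in\RR$, where the $w_l$ are tame integer homogeneous solutions. We can take them independent, so there are at most $2^{\Os(H)}$ of them. Then
\[
z-\sum\lfloor t_l\rfloor w_l=\nu z'+\sum(t_l-\lfloor t_l\rfloor)w_l
\]
is an integer solution for $\nu p$ with the required norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
We verify (i)--(iii) for three congruences, with (i) holding for every real $p$ in the relevant ideal. Solving them in the order of Steps 4, 3 and 1, each time for the remainder left by the previous one, writes $p$ as a combination of the $v_j$, the $F_j$ and the $\phi_i$. Lemmas \ref{lem:elim} and \ref{lem:F} then give the theorem.

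\smallskip\noindent\emph{Step 1: the equation $p=\sum z_i\phi_i$ for $p\in(\phi)$.}
Let $k\lesssim N$ bound $\deg(p)$ and the $N_i$. Let $\Pi_i$ be any projection of $\RR[x_i]_k$ onto the subspace of multiples of $\phi_i$, and let it act on the variable $x_i$. Euclidean division writes $p$ as a sum of multiples of the $\phi_i$ of degree at most $k$. Hence $\prod_i(1-\Pi_i)p=0$, that is,
\[
p=\sum_i\Pi_i\prod_{j<i}(1-\Pi_j)\,p=:\sum_i z_i\phi_i .
\]
Orthogonal projections give (i), because $\|z_i\|\le2^{nk}\|z_i\phi_i\|$ by \eqref{eq:mahler}. The integer multiples of the primitive polynomial $\phi_i$ form a direct summand of $\ZZ[x_i]_k$, so integer projections give (ii) with $\nu=1$. The leading forms of the $\phi_i$ are a regular sequence. So their syzygies are spanned, without increase of degree, by monomial multiples of the Koszul syzygies. This gives (iii).

\smallskip\noindent\emph{Step 2: a division formula.}
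Let $\beta_i\in\RR[x_i]$ be monic and coprime to $\phi_i$, and put $\beta=\prod\beta_i$. For a polynomial $u$ in one variable, let $\lambda_i(u)$ be the sum of the residues of $u/(\beta_i\phi_i)$ at the roots of $\phi_i$. Let $\lambda=\lambda_1\otimes\dots\otimes\lambda_n$ act on the variables $\y$. It vanishes on $(\phi(\y))$. The trace formula in one variable gives
\[
p(\x)\equiv\beta(\x)\,\lambda\big(p(\y)\det\nabla\phi\big)\mod(\phi).
\]
We have $\phi(\y)-\phi(\x)=A(\y)(F(\y)-F(\x))+(A(\y)-A(\x))F(\x)$. So the matrix
\[
\Lambda=A(\y)\nabla F+\sum_jF_j(\x)\,(\nabla a_{ij})_i
\]
satisfies $\Lambda\cdot(\y-\x)=\nabla\phi\cdot(\y-\x)=\phi(\y)-\phi(\x)$. Since $\y-\x$ is a regular sequence, the determinants of $\Lambda$ and $\nabla\phi$ are congruent modulo the entries of $\phi(\y)-\phi(\x)$, see \cite[Section 1]{SS}. By multilinearity,
\[
\det\Lambda=\det A(\y)\,\Theta+\sum_jF_j(\x)\,G_j(\x,\y),
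\]
where the $G_j$ are tame and independent of $\beta$. Put $\pi(p)=\lambda\big(p(\y)\det A(\y)\,\Theta\big)\in\RR[\x]_\kappa$. For every polynomial $p$ we obtain
\begin{equation}\label{eq:formula}
p\equiv\beta\,\pi(p)+\sum_j\beta\,\lambda\big(p(\y)G_j\big)\,F_j\mod(\phi).
\end{equation}
Since $\det A\cdot J\subset(\phi)$, the map $\pi$ vanishes on $J$. For the same reason, \eqref{eq:cramer} gives
\begin{equation}\label{eq:pilin}
u\,\pi(p)-\pi(up)\in\textstyle\sum_iF_i\,\RR[\x]_{\kappa+d}\qquad\text{for all }p,\text{ if }\deg(u)\le2d.
\end{equation}

Now fix $p$, and fix $k\lesssim N$ larger than the $N_i$ and than the degrees of $p\,G_j$ and $p\det A\,\Theta$. We take $\deg\beta_i=k$. If $\deg(u)<k$, then $u/(\beta_i\phi_i)$ has no residue at infinity, so $-\lambda_i(u)$ is the sum of its residues at the roots of $\beta_i$. We use two kinds of choices.
\begin{itemize}
\item \emph{The real choice.} One of the points $0,1/N_i,\dots,1$, say $\theta_i$, is at distance at least $1/(2N_i)$ from all the roots of $\phi_i$. Take $\beta_i=(x_i-\theta_i)^k$. Integration on the circle of radius $1/(4N_i)$ around $\theta_i$ gives $|\lambda_i(y_i^j)|\le2^k(4N_i)^{k+N_i}\le2^{\Os(H)}$ for $j<k$. Also $\|\beta\|\le2^{nk}$.
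\item \emph{The choice at a prime $\ell$.} Take $\beta_i\in\ZZ[x_i]$ monic and irreducible modulo $\ell$. As $\phi_i$ is primitive of degree less than $k$, it is a unit of $\ZZ_{(\ell)}[x_i]/(\beta_i)$. For $j<k$, the number $-\lambda_i(y_i^j)$ is the coefficient of $x_i^{k-1}$ in $x_i^j/\phi_i \bmod\beta_i$. So it lies in $\ZZ_{(\ell)}$.
\end{itemize}

\smallskip\noindent\emph{Step 3: the congruence $p\equiv\sum z_jF_j \bmod(\phi)$ for $p\in J$.}
Here $\pi(p)=0$. So \eqref{eq:formula} with these choices gives (i) and (ii), where $\nu$ is a common denominator of the $G_j$. Let $z$ be a homogeneous solution. The syzygies of $F$ are generated by the Koszul syzygies, because locally $F$ is a regular sequence or contains a unit. Hence $z$ is a polynomial combination of the rows of $A$ and of the Koszul syzygies. Reduce the coefficients of this combination modulo $(\phi)$. What is left of $z$ has degree $\lesssim N$ and entries in $(\phi)$, so these entries are spanned by tame products $\x^\alpha\phi_i$. This gives (iii).

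Steps 1 and 3 show in particular that each element of $J$ of degree $\lesssim N$ is a linear combination of tame products $\x^\alpha F_i$.

\smallskip\noindent\emph{Step 4: the congruence $p\equiv\sum z_jv_j \bmod J$ for $p\in\mathfrak a$.}
Apply Corollary \ref{cor:cramer} in degree $\kappa+2d$, with $W\subset J$, to the products $\x^\alpha v_j$ with $|\alpha|\le\kappa$. Let $c_{\alpha,j}$ be the resulting forms. Write $p=\sum u_jv_j$, with no bound on the $u_j$. By \eqref{eq:pilin}, $\pi(p)\equiv\sum\pi(u_j)v_j \bmod W$. So the corollary applies to $\pi(p)$, and \eqref{eq:formula} gives
\[
p\equiv\beta\sum_{\alpha,j}c_{\alpha,j}(\pi(p))\,\x^\alpha v_j\mod J .
\]
The choices of Step 2 give (i) and (ii), where $\nu$ is the denominator of $\det A$ times that of the forms $c_{\alpha,j}$.

Let $z$ be a homogeneous solution. Choose $\beta$ rational and put $z_j'=\pi(\beta z_j)$. Since $\beta$ is a unit modulo $J$, formula \eqref{eq:formula} gives $z_j-z_j'\in J$. So $z-z'$ is covered by the remark after Step 3. By \eqref{eq:pilin}, $\sum z_j'v_j\equiv\pi(\beta\sum z_jv_j)=0 \bmod W$. Thus $z'$ is a linear relation modulo $W$ among the products $v=\x^\alpha v_j$. Since the forms $c_{\alpha,j}$ vanish on $W$, all such relations are spanned by the tame relations $v\equiv\sum c_{\alpha,j}(v)\,\x^\alpha v_j$. This gives (iii).
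\end{proof}

\section{Real SoS representations with bounded coefficients}\label{sec:real}

\subsection{Separating the roots}

Let $\mathcal U$ consist of $f$, the $g_i$, the $x_i$ and the $x_i^d$. By Lemma \ref{lem:perron}, there is $M\ge2$ with $\log M\lesssim H$ and $\|E_u\|,\|P_u\|\le M$ for all $u\in\mathcal U$. We write $|\y|=\max|y_i|$ and $\mathbb D_\rho=\{\y\in\CC^n:|\y|<\rho\}$.

\begin{proposition}\label{prop:nbhd}
There is $\rho\in(0,1)$ with $\log(1/\rho)\lesssim H$ such that, for each $\zeta\in V(J)$, the connected component $U_\zeta$ of $F^{-1}(\mathbb D_\rho)$ that contains $\zeta$ has the following properties.
\begin{enumerate}
\item[(a)] $|u|\le M^3$ on $U_\zeta$ for all $u\in\mathcal U$. In particular $|x_i|\le M^{3/d}$ on $U_\zeta$.
\item[(b)] If $u\in\mathcal U$ and $u(\zeta)\ne0$, then $|u(\zeta)|\ge1/M$ and $|u-u(\zeta)|\le|u(\zeta)|/7$ on $U_\zeta$.
\item[(c)] $|\res_\zeta(\varphi)|\le2^{\Os(H)}\sup_{U_\zeta}|\varphi|$ for every bounded holomorphic function $\varphi$ on $U_\zeta$.
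\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\zeta$ and put $m=m_\zeta$. For small $\y$, let $\chi_u(\y,T)=\prod(T-u(\xi))$, the product being over the $m$ solutions of $F(\xi)=\y$ near $\zeta$. Its coefficients are holomorphic near $\y=0$, and $\chi_u(0,T)=(T-u(\zeta))^m$.

\smallskip\noindent\emph{Step 1: analytic continuation of $\chi_u$.}
We argue along lines, in the manner of the theorems of Hartogs and Forelli. Since $F$ has an isolated zero, $\Jac$ is not the zero polynomial. So Lemma \ref{lem:perron}(b) gives the identity $E_u(F,u)=0$, for $u\in\mathcal U$ and for $u=\Jac$. Let $\Delta\in\ZZ[\y]$ be the product of the leading coefficients in $T$ of $E_{x_1},\dots,E_{x_n}$ and of the lowest nonzero coefficient in $T$ of $E_{\Jac}$. Then $\log\|\Delta\|\lesssim H$. Over $\{\Delta\ne0\}$ the map $F$ is proper and has no critical point, so it is a finite covering.

Let $\Delta^\circ$ be the lowest homogeneous part of $\Delta$. Take $a$ in the unit torus with $\Delta^\circ(a)\ne0$, and put $\rho(a)=|\Delta^\circ(a)|/\|\Delta\|$. For $0<|t|<\rho(a)$ we have $\Delta(ta)\ne0$, so the solutions of $F=ta$ form a covering of this punctured disc. Over a smaller punctured disc, the solutions near $\zeta$ form a subcovering. The inclusion of the two punctured discs is a homotopy equivalence, so this subcovering extends to the larger one. Hence the coefficients of $\chi_u(ta,T)$ extend holomorphically to $|t|<\rho(a)$.

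Let $\sum_k\gamma_k(\y)$ be the expansion into forms of one coefficient of $\chi_u$. We have shown that $\limsup_k\frac1k\log|\gamma_k(a)|\le-\log\rho(a)$ for almost all $a$. These functions of $a$ are uniformly bounded above, because the series converges near $0$. Fatou's lemma gives
\[
\limsup_k\tfrac1k\,\mm(\gamma_k)\le\log\|\Delta\|-\mm(\Delta^\circ)\le\log\|\Delta\| .
\]
By \eqref{eq:mahler}, $\limsup\|\gamma_k\|^{1/k}\le2^n\|\Delta\|$. So the coefficients of $\chi_u$ are holomorphic on $\mathbb D_{2\rho_1}$, where $\rho_1=2^{-n-1}/\|\Delta\|$.

\smallskip\noindent\emph{Step 2: a bound for $\chi_u$.}
By Lemma \ref{lem:perron}(b) and the identity theorem, $E_u=\chi_uE'$, where $E'$ is a polynomial in $T$ with coefficients holomorphic on $\mathbb D_{2\rho_1}$. Let $\mu$ be the order of $E_u$ in $\y$. Then $E'$ also has order $\mu$, and the lowest parts satisfy $E_u^\circ=\chi_u(0,T)\,E'^\circ$. The leading coefficient of $E'^\circ$ in $T$ is therefore a nonzero integer polynomial, so $\mm(E'^\circ)\ge0$.

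Let $\mm_1$ denote the mean of $\log|\cdot|$ over $|y_1|=\dots=|y_n|=\rho_1$, $|T|=1$. Clearly $\mm_1(E_u)\le\mu\log\rho_1+\log M$. The function $\log|t^{-\mu}E'(ta,T)|$ is subharmonic in $t$, so
\[
\mm_1(E')\ge\mu\log\rho_1+\mm(E'^\circ)\ge\mu\log\rho_1 .
\]
Thus $\mm_1(\chi_u)\le\log M$. The function $\y\mapsto\mm(\chi_u(\y,\cdot))$ is continuous and plurisubharmonic, and it is nonnegative because $\chi_u$ is monic. Put $\rho_2=\rho_1/(2n+1)$. On $\mathbb D_{\rho_2}$ the Poisson kernel of $\mathbb D_{\rho_1}$ is at most $(1+1/n)^n<3$. So for $\y\in\mathbb D_{\rho_2}$,
\begin{equation}\label{eq:chi}
\mm(\chi_u(\y,\cdot))\le3\log M,\qquad\|\chi_u(\y,\cdot)\|\le2^NM^3 .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Put $\rho=2^{-4N-1}M^{-4}\rho_2$. The identity $\chi_u(F(\x),u(\x))=0$ holds near $\zeta$, hence on $U_\zeta$. So \eqref{eq:chi} gives (a).

Suppose that $u(\zeta)\ne0$, and put $\theta=\min\{1,|u(\zeta)|\}$. Then $\theta^m\ge1/M$ by Lemma \ref{lem:perron}(c). For $\y\in\mathbb D_\rho$, the Schwarz lemma gives
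\[
\|\chi_u(\y,\cdot)-\chi_u(0,\cdot)\|\le2^{N+1}M^3\rho/\rho_2=8^{-N}/M\le(\theta/8)^m .
\]
Evaluating at $(F(\x),u(\x))$, we get $|u-u(\zeta)|\le\frac\theta8\max\{1,|u|\}$ on $U_\zeta$. It follows that $\max\{1,|u|\}\le\frac87\max\{1,|u(\zeta)|\}$, and then (b) follows.

The set $U_\zeta$ is bounded and is closed in $F^{-1}(\mathbb D_\rho)$, so $F:U_\zeta\to\mathbb D_\rho$ is proper. The only zero of $F$ in $U_\zeta$ is $\zeta$, since $\chi_{x_i}(0,T)=(T-\zeta_i)^m$. By (R1), the mean value property and the change of variables $\y=F(\x)$,
\[
\res_\zeta(\varphi)=\frac1{\operatorname{vol}(\mathbb D_\rho)}\int_{\mathbb D_\rho}\ \sum_{\x\in U_\zeta,\,F(\x)=\y}\frac{\varphi(\x)}{\Jac(\x)}\,dV(\y)=\frac1{\operatorname{vol}(\mathbb D_\rho)}\int_{U_\zeta}\varphi\,\overline{\Jac}\,dV .
\]
By (a), the volume of $U_\zeta$ and the supremum of $|\Jac|$ on it are at most $2^{\Os(H)}$. This proves (c).
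\end{proof}

\subsection{The real representation}

We treat the two cases of \eqref{eq:P} together. If $f>0$ on $S$, put $e=1$. Otherwise there is $a\in\QQ[\x]$ with $f\equiv af^2 \bmod I$, and we put $e=af$ for any such $a$. In both cases $e^2\equiv e$ and $ef\equiv f$ modulo $I$. Therefore
\begin{equation}\label{eq:fhat}
f\equiv e^2\widehat f\mod I,\qquad\text{where }\widehat f=f+1-e.
\end{equation}
Let $\zeta\in V(I)$. Modulo $I\mathcal O_\zeta$, either $e\equiv1$ and $\widehat f\equiv f$, or $e\equiv0$ and $\widehat f\equiv1$. We put $f_\zeta=f$ or $f_\zeta=1$ accordingly. By \eqref{eq:P}, $f_\zeta(\zeta)>0$ for every $\zeta\in S$.

\begin{proposition}\label{prop:real}
There is a positive integer $L_0\lesssim H$ with the following property. If $k\ge d$ and $w\in\RR[\x]_k$ satisfies $\|w\|\le2^{-kL_0/d}$, then
\[
\widehat f-w\equiv\sigma:=q_0^2+q_0'^2+\sum_{i=1}^rq_i^2g_i\mod I,
\]
where $q_0,q_0',q_i\in\RR[\x]_\kappa$ have norm at most $2^{\Os(H)}$, and at most $N$ of $q_1,\dots,q_r$ are nonzero.
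\end{proposition}
\begin{proof}
Take $L_0=\lceil5\log M\rceil$. Proposition \ref{prop:nbhd}(a) gives $|w|\le1/(2M)$ on each $U_\zeta$. We first define $q_0,q_0',q_i$ as holomorphic functions on each $U_\zeta$. They are all zero if $\zeta\notin V(I)$. For $\zeta\in V(I)$ put $\varphi=f_\zeta-w$, and let the functions not mentioned below be zero.
\begin{itemize}
\item If $\zeta\in S$, take $q_0=\sqrt\varphi$.
\item If $\zeta$ is real and not in $S$, choose $i$ with $g_i(\zeta)<0$, and take $q_0=(\varphi+1)/2$ and $q_i=(\varphi-1)/(2\sqrt{-g_i})$.
\item If $\zeta$ is not real, take $q_0=(\varphi+1)/2$ and $q_0'=\pm\sqrt{-1}\,(\varphi-1)/2$, with opposite signs at $\zeta$ and $\overline\zeta$.
\end{itemize}
In the first two cases, the functions under the square roots have real part at least $1/(3M)$ on $U_\zeta$, by Proposition \ref{prop:nbhd}(b), and we take principal values. So all these functions are holomorphic and bounded by $2^{\Os(H)}$. For $\zeta\in V(I)$ they satisfy $\varphi=q_0^2+q_0'^2+\sum q_i^2g_i$.

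Let $(q_\zeta)_{\zeta\in V(J)}$ be one of these families of functions. By the Chinese remainder theorem and \eqref{eq:trace}, the polynomial
\[
\sum_\zeta\res_\zeta\big(q_\zeta(\y)\,\Theta(\x,\y)\big)\ \in\ \CC[\x]_\kappa
\]
is congruent to $q_\zeta$ modulo $J\mathcal O_\zeta$ for every $\zeta$. Its norm is at most $2^{\Os(H)}$, by Proposition \ref{prop:nbhd}(a) and (c). The family is invariant under complex conjugation, so the real part of this polynomial has the same properties. With these real polynomials, the required congruence holds at each point of $V(I)$, and hence modulo $I$.
\end{proof}

For an integer $L\ge0$, round the coefficients of $q_0,q_0',q_i$ to the nearest elements of $2^{-L}\ZZ$. We denote the results by $\widetilde q_0,\widetilde q_0',\widetilde q_i$, and the corresponding sum by $\widetilde\sigma$. They have height $\lesssim H+L$, and
\begin{equation}\label{eq:round}
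\deg(\sigma-\widetilde\sigma)\le2\kappa+d,\qquad\|\sigma-\widetilde\sigma\|\le2^{\Os(H)-L}.
\end{equation}

\section{Height bounds for $I$ radical or without zeros at infinity}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $H_\delta=\delta H/d$ and $k=2(\delta+\kappa+d)\lesssim\delta$. Let $W=I_k$ if $I$ is radical, and $W=J_k$ otherwise. Corollary \ref{cor:cramer} applies to $W$, and $I_k=W+\sum h_j\QQ[\x]_\kappa$ by \eqref{eq:Ik}.

Apply the corollary to $B$ together with the products $\x^\alpha h_j$, $|\alpha|\le\kappa$. It shows that the normal form map $\NF:\QQ[\x]_k\to\langle B\rangle_\QQ$ modulo $I$ has a matrix of height $\lesssim H_\delta$. In the second case of \eqref{eq:P}, apply it also to the products $\x^\alpha f^2$ and $\x^\alpha h_j$, $|\alpha|\le\kappa$. By (R2), $f$ lies in their span modulo $W$. So in both cases we can choose $e$ of degree at most $\kappa+d$ and height $\lesssim H_\delta$.

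Choose a power $\varepsilon$ of $1/2$, with $\log(1/\varepsilon)\lesssim H_\delta$, such that Proposition \ref{prop:real} applies to $w=\varepsilon\sum_{b\in B}b^2$. Put
\[
\Err=\NF(\widehat f-w-\widetilde\sigma)=\NF(\sigma-\widetilde\sigma).
\]
By the second expression and \eqref{eq:round}, there is $L\lesssim H_\delta$ for which $\|\Err\|<\varepsilon$. By the first, $\Err$ is rational of height $\lesssim H_\delta$. Identify elements of $\langle B\rangle_\QQ$ with column vectors, let $\mathbf 1$ be the vector of the monomial $1$, and put
\[
Q=\varepsilon\,\mathrm{Id}+\NF(\widetilde q_0)\NF(\widetilde q_0)^t+\NF(\widetilde q_0')\NF(\widetilde q_0')^t+\tfrac12\big(\mathbf 1\Err^t+\Err\mathbf 1^t\big).
\]
Then $\widehat f\equiv BQB^t+\sum\widetilde q_i^2g_i \bmod I$. The matrix $Q$ is positive definite because $\|\Err\|<\varepsilon$, and $Q-\varepsilon\,\mathrm{Id}$ has rank at most $4$. By Lemma \ref{lem:chol},
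\[
BQB^t=\sum_{l=1}^D\omega_lu_l^2,
\]
with $\omega_l>0$ and $u_l\in\langle B\rangle_\QQ$ of height $\lesssim H_\delta$.

In \eqref{eq:cert} take $q_{0,l}=\NF(eu_l)$ and $q_i=\NF(e\widetilde q_i)$, which have height $\lesssim H_\delta$. By \eqref{eq:fhat}, the polynomial $p=f-\sum\omega_lq_{0,l}^2-\sum q_i^2g_i$ lies in $I$. Let $C$ be the matrix of $u\mapsto\NF(eu)$ on $\langle B\rangle_\QQ$. Then $\sum\omega_lq_{0,l}^2=BCQC^tB^t$, so the denominators of the $\omega_l$ do not accumulate. The $q_i$ also share a denominator of height $\lesssim H_\delta$. Hence $\hh(p)\lesssim H_\delta$. Moreover,
\[
\deg(p)\le\max\{\deg(f),\ 2\deg(B),\ 2\deg(B)+\deg(g_i):1\le i\le r\}.
\]
We obtain the $p_j$ from Proposition \ref{prop:lowdiv} if $\bh$ has no zeros at infinity, and from Theorem \ref{thm:div} otherwise.
\end{proof}

\section{Height bounds for an arbitrary zero-dimensional ideal}\label{sec:general}

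In general we have no normal form map of small height, so we round the multipliers $p_j$ as well. Their degree is about $d^n$, and a monomial of that degree can take a value of bitsize about $d^{2n-1}\tau$ at a root. We therefore round in another basis.

\subsection{Horner bases}

Consider one of the polynomials $\phi_i$, and write it as $a_0(x^m+c_1x^{m-1}+\dots+c_m)$. Put $c_0=1$, $c_j=0$ for $j>m$, and $c(z)=\sum c_jz^j$. The Horner polynomials $\psi_j(x)$ are defined by
\[
\sum_{j\ge0}\psi_jz^j=\frac{c(z)}{1-xz},\qquad\text{that is,}\qquad\psi_0=1,\quad\psi_{j+1}=x\psi_j+c_{j+1}.
\]
The polynomial $\psi_j$ is monic of degree $j$, and it is a multiple of $\phi_i$ for $j\ge m$. The recursion gives $\psi_l\psi_j=\psi_{l-1}\psi_{j+1}+c_l\psi_j-c_{j+1}\psi_{l-1}$, a relation familiar from the rings attached to binary forms \cite{Nak}. Iterating it, we get
\begin{equation}\label{eq:square}
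\psi_j^2=\psi_{2j}+\sum_{l=1}^j\big(c_l\,\psi_{2j-l}-c_{2j-l+1}\,\psi_{l-1}\big).
\end{equation}

Next we perturb the $\psi_j$ into integer polynomials. Choose recursively $\epsilon_j\in[0,1)\cap\QQ$ so that $\epsilon(z)=1+\sum_{j\ge1}\epsilon_jz^j$ satisfies $c(z)\epsilon(z)\in1+z\ZZ[[z]]$. Define $b_j(x)$ by
\[
\sum_{j\ge0}b_jz^j=\frac{c(z)\epsilon(z)}{1-xz}=\epsilon(z)\sum_{j\ge0}\psi_jz^j .
\]
Then $b_j\in\ZZ[x]$ is monic of degree $j$, and $\|b_j\|\le(j+1)\|\phi_i\|$. The series $1/\epsilon=c/(c\epsilon)$ has its coefficients in $a_0^{-1}\ZZ$. By induction, the $j$-th one is at most $2^j$ in absolute value.

Do this for each variable, and form the products $\psi_\alpha$ and $b_\alpha$. The $\psi_\alpha$ are a basis of $\RR[\x]$, and we let $|p|_\psi$ be the sum of the absolute values of the coordinates of $p$ in this basis. Fix $k$ with $\max N_i\le k\lesssim N$, and let $\alpha$ range over $\{0,\dots,k\}^n$. The construction gives the following properties.
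\begin{itemize}
\item[(H1)] The $b_\alpha$ are tame, and they form a $\ZZ$-basis of the integer polynomials of degree at most $k$ in each variable.
\item[(H2)] We have $(b_\alpha)=T(\psi_\alpha)$, where the entries of $T$ lie in $[0,1]$ and $T^{-1}$ has height $\lesssim H$. In particular $|b_\alpha|_\psi\le(k+1)^n$.
\item[(H3)] By \eqref{eq:square}, $\sum_\alpha\psi_\alpha^2\equiv\Gamma\bmod(\phi)$, where $\Gamma=\sum_\alpha\gamma_\alpha\psi_\alpha$ and the vector $(\gamma_\alpha)$ has height $\lesssim H$.
\end{itemize}

\begin{lemma}\label{lem:mult}
If $\deg(u)\le3nd$, then $|up|_\psi\le2^{\Os(H)}\|u\|\,|p|_\psi$ for all $p\in\RR[\x]$.
\end{lemma}
\begin{proof}
It is enough to bound $|x^a\psi_j|_\psi$ in one variable, for $a\le3nd$. We have
\[
x^a\psi_j=\psi_{j+a}-\sum_{l=1}^ac_{j+l}\,x^{a-l},\qquad x^a=\sum_{l=0}^a\mu_l\,\psi_{a-l},
\]
where $\sum\mu_lz^l=1/c(z)=\prod_\theta(1-\theta z)^{-1}$, the product being over the roots of $\phi_i$. Hence $|\mu_l|\le(m\max_\theta\{1,|\theta|\})^l$. For $l\le3nd$ this is at most $2^{\Os(H)}$, by the root bound in Lemma \ref{lem:elim}. Since $|c_l|\le\|\phi_i\|$, the lemma follows.
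\end{proof}

\begin{proposition}\label{prop:absorb}
There is a power $\eta$ of $1/2$ with $\log(1/\eta)\lesssim H$, depending only on $k$ and the $\phi_i$, with the following property. Let $\Err$ be tame, of degree at most $k$ in each variable, with $|\Err|_\psi\le\eta/2$. Then
\[
1+\Err\equiv\sum_l\omega_lu_l^2\mod(\phi),
\]
where the weights $\omega_l\in\QQ_{\ge0}$, the polynomials $u_l$ and the sum itself are tame.
\end{proposition}
\begin{proof}
Choose $\eta$ with $\eta|\Gamma|_\psi\le1/2$. By (H3), $1+\Err$ is congruent to the tame polynomial
\[
\psi_0^2+\eta^2\sum_\alpha\psi_\alpha^2+\psi_0\,(\Err-\eta^2\Gamma).
\]
Write $\Err-\eta^2\Gamma=\sum v_\alpha\psi_\alpha$, so that $\sum|v_\alpha|\le\eta$. The above polynomial is the value at $Y=(\psi_\alpha)$ of the quadratic form
\[
Y_0^2+\eta^2\|Y\|_2^2+Y_0\sum v_\alpha Y_\alpha\ \ge\ \tfrac34\eta^2\|Y\|_2^2 .
\]
Change to the variables $X=TY$, which correspond to $(b_\alpha)$. Note that $X_0=Y_0$. By (H2), the form is at least $\frac34\eta^2(k+1)^{-2n}\|X\|_2^2$.

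We claim that its matrix in the variables $X$ has height $\lesssim H$. For $\|Y\|_2^2$ and $\Gamma$ this follows from (H2) and (H3). The coordinates of $\Err$ in the basis $(b_\alpha)$ have the same common denominator as $\Err$, by (H1), and they are at most $2^{\Os(H)}$ in absolute value, by (H2). This proves the claim. Now apply Lemma \ref{lem:pd} and substitute $X=(b_\alpha)$.
\end{proof}

\subsection{The rational representation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $\bh$ has no zeros at infinity. If $I\ne(1)$, apply Theorem \ref{thm:B} with $\deg(B)\le\kappa$. If $I=(1)$, apply Proposition \ref{prop:lowdiv} to $f$ with $k=\kappa+d$.

In general, Theorem \ref{thm:div} for $\bh\cup\{f^2\}$ lets us choose $e$ tame, so $\widehat f$ is tame. Apply Proposition \ref{prop:real} to the constant $w=\varepsilon:=2^{-L_0}$. By the real case of Theorem \ref{thm:div},
\[
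\widehat f-\varepsilon-\sigma=\sum_jz_jh_j,\qquad z_j\in\RR[\x],\quad\deg(z_j)\lesssim N,\quad\|z_j\|\le2^{\Os(H)}.
\]
Fix $k\lesssim N$ larger than the $N_i$, than $2\kappa+d$ and than all the $\deg(z_j)+d$. Let $\eta$ be as in Proposition \ref{prop:absorb}.

Round the coordinates of $z_j$ \emph{in the basis $(b_\alpha)$} to the nearest elements of $2^{-L}\ZZ$, and call the result $\widetilde z_j$. This does not increase the degree. By (H1), $\widetilde z_j\in2^{-L}\ZZ[\x]$ and $\|z_j-\widetilde z_j\|\le2^{\Os(H)}$, so $\hh(\widetilde z_j)\lesssim H+L$. By (H2), $|z_j-\widetilde z_j|_\psi\le(k+1)^{2n}2^{-L}$. Put
\[
\Err=\frac1\varepsilon\Big(\widehat f-\varepsilon-\widetilde\sigma-\sum_j\widetilde z_jh_j\Big)=\frac1\varepsilon\Big(\sigma-\widetilde\sigma+\sum_j(z_j-\widetilde z_j)h_j\Big).
\]
The second expression, \eqref{eq:round} and Lemma \ref{lem:mult} give $|\Err|_\psi\le2^{\Os(H)-L}$. So there is $L\lesssim H$ for which $|\Err|_\psi\le\eta/2$. For this $L$, the first expression shows that $\Err$ is tame. Since $(\phi)\subset I$, Proposition \ref{prop:absorb} gives
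\[
\widehat f\equiv\widetilde\sigma+\varepsilon(1+\Err)\equiv\widetilde\sigma+\varepsilon\sum_l\omega_lu_l^2\mod I .
\]
By \eqref{eq:fhat}, the tame polynomial
\[
f-(e\widetilde q_0)^2-(e\widetilde q_0')^2-\sum_l\varepsilon\omega_l(eu_l)^2-\sum_i(e\widetilde q_i)^2g_i
\]
lies in $I$. The rational case of Theorem \ref{thm:div} writes it as $\sum p_jh_j$ with tame $p_j$. This is \eqref{eq:cert}.
\end{proof}

\section{Lower bounds and examples}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Put $a=2^{\lfloor(\tau-1)/2\rfloor}$, so that $a\ge8$ and $\log(a/2)\ge\tau/3$. Take
\[
h_j=x_j^d-x_{j+1}\quad(j<n),\qquad h_n=x_n^d+(ax_1-1)^2,\qquad f=-1-x_1 .
\]
The leading forms of the $h_j$ are a regular sequence, so $\bh$ is a graded basis. The curve $\xi(t)=(t,t^d,\dots,t^{d^{n-1}})$ identifies $\QQ[\x]/I$ with $\QQ[t]/(P)$, where $P=t^N+(at-1)^2$.

The polynomial $P$ is positive for $t\ge-1$, so $f>0$ on $S$. A multiple root of $P$ would satisfy $2at=N(at-1)$. This is impossible for $N=2$, and for $N>2$ it forces $t>0$. So $I$ is radical.

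Let $f=\sigma+\sum p_jh_j$, and let $\|\cdot\|_\infty$ denote the largest absolute value of a coefficient. For any polynomial $p$ and any complex $t$ with $|t|\le1/3$,
\begin{equation}\label{eq:eval}
|p(\xi(t))|\le\|p\|_\infty\prod_{j<n}\big(1-|t|^{d^j}\big)^{-1}\le2\|p\|_\infty ,
\end{equation}
where $j$ starts at $0$. At $t=1/a$ we have $f<-1$, $\sigma\ge0$, $h_j=0$ for $j<n$, and $h_n=a^{-N}$. Hence $\|p_n\|_\infty\ge a^N/2\ge2^{N\tau/16}$.

Substituting $t=(1+u)/a$ turns $P$ into $u^2+a^{-N}(1+u)^N$. By Rouch\'e's theorem, this has a root with $|u|<\rho:=2(2/a)^{N/2}\le1/2$. So $P$ has a root $t_0$ with $|t_0-1/a|\le\rho/8$ and $|t_0|\le3/16$. The polynomial $\varphi(t)=\sigma(\xi(t))$ satisfies $\varphi(1/a)\ge0$, while $\varphi(t_0)=-1-t_0$ has real part at most $-3/4$. By \eqref{eq:eval} and Cauchy's inequality, $|\varphi'|\le14\|\sigma\|_\infty$ for $|t|\le3/16$. Therefore $3/4\le14\|\sigma\|_\infty\,\rho/8$. Since $N\tau\ge24$, we conclude that
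\[
\|\sigma\|_\infty\ge\tfrac15(a/2)^{N/2}\ge\tfrac15\,2^{N\tau/6}\ge2^{N\tau/16}.
\]

(b) Take
\[
h_j=x_j^d-x_{j+1}\quad(j\le n-2),\qquad h_{n-1}=x_{n-1}^d,\qquad h_n=x_1x_n^{d-1}-1,\qquad f=-1 .
\]
Then $I=(1)$ and $S=\emptyset$. Evaluate a representation at $x_j=t^{(d-1)d^{j-1}}$ for $j<n$ and $x_n=1/t$, with $t>0$. All the $h_j$ vanish there except $h_{n-1}=t^{(d-1)d^{n-1}}$. So $|p_{n-1}|\ge t^{-(d-1)d^{n-1}}$ at this point. Letting $t\to0$ gives $\deg(p_{n-1})\ge(d-1)d^{n-1}\ge d^n/2$.
\end{proof}

\appendix
\section{Appendix: Linear algebra bounds}

\begin{lemma}\label{lem:chol}
Let $Q$ be a positive definite rational $m\times m$ matrix, and let $\varepsilon\in\QQ_{>0}$ be such that $Q-\varepsilon\,\mathrm{Id}$ has rank at most $4$. If $Q$ and $\varepsilon$ have height at most $L\ge1$, then $X^tQX=\sum_{j=1}^m\omega_ju_j(X)^2$, with rational $\omega_j>0$ and integer linear forms $u_j$ of height $O(L+\log m)$.
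\end{lemma}
\begin{proof}
After clearing denominators, we may assume that $Q=a\,\mathrm{Id}+C$, with $a$ and $C$ integral of height $O(L)$. Let $\Delta_j$ be the $j$-th leading principal minor of $Q$, with $\Delta_0=1$. For $i\ge j$, let $\Delta_{i,j}$ be the minor with rows $1,\dots,j-1,i$ and columns $1,\dots,j$. Jacobi's formula (see \cite[Appendix]{BKM}) reads
\[
X^tQX=\sum_{j=1}^m\frac1{\Delta_j\Delta_{j-1}}\Big(\sum_{i\ge j}\Delta_{i,j}X_i\Big)^2 .
\]
Expand a $j\times j$ minor of $Q$ by multilinearity in the columns. The terms with more than four columns from $C$ vanish. At most $(m+1)^4$ terms remain, and each is zero or $\pm a^{j-l}$ times a minor of $C$ of order $l\le4$. So the minor is $a^{j-4}$ times an integer of height $O(L+\log m)$. In the $j$-th summand, these powers of $a$ combine to $a^{2(j-4)-(j-4)-(j-5)}=a$.
\end{proof}

The last lemma is the usual perturbation and absorption argument, compare \cite{MS}.

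\begin{lemma}\label{lem:pd}
Let $L\ge1$ be an integer, and let $Q\succeq2^{-L}\,\mathrm{Id}$ be a symmetric rational $m\times m$ matrix of height at most $L$. Then $X^tQX$ is a weighted sum of $O(m^2)$ squares of rational linear forms, with nonnegative rational weights, all of height $O(L+\log m)$.
\end{lemma}
\begin{proof}
Write $Q-2^{-L}\,\mathrm{Id}=CC^t$ with $C$ a real square matrix. Its entries are at most $2^L$ in absolute value. Round them to $2^{-L'}\ZZ$, where $L'=2L+2\lceil\log m\rceil+2$, to obtain $\widetilde C$. The entries of $CC^t-\widetilde C\widetilde C^t$ are at most $2^{-L}/m$ in absolute value. So $Q'=Q-\widetilde C\widetilde C^t$ is diagonally dominant with nonnegative diagonal, and
\[
X^tQX=\|\widetilde C^tX\|_2^2+\sum_{i<j}|Q'_{ij}|\big(X_i+\operatorname{sgn}(Q'_{ij})X_j\big)^2+\sum_i\Big(Q'_{ii}-\sum_{j\ne i}|Q'_{ij}|\Big)X_i^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{BKTZ25}

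\bibitem[BKM24]{BKM} L.~Baldi, T.~Krick, and B.~Mourrain. An effective Positivstellensatz over the rational numbers for finite semialgebraic sets. arXiv:2410.04845, 2024.

\bibitem[BKTZ25]{BKTZ} M.~R. Bender, K.~Kozhasov, E.~Tsigaridas, and C.~Zhu. Certificates for nonnegativity of multivariate integer polynomials under perturbations. arXiv:2512.09808, 2025.

\bibitem[BY91]{BY} C.~A. Berenstein and A.~Yger. Effective Bezout identities in $\QQ[z_1,\dots,z_n]$. \emph{Acta Math.}, 166:69--120, 1991.

\bibitem[Can90]{Can} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.}, 9:241--250, 1990.

\bibitem[DKS13]{DKS} C.~D'Andrea, T.~Krick, and M.~Sombra. Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:549--627, 2013.

\bibitem[GH78]{GH} P.~Griffiths and J.~Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.

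\bibitem[GV01]{GV} D.~Grigoriev and N.~Vorobjov. Complexity of Null- and Positivstellensatz proofs. \emph{Ann. Pure Appl. Logic}, 113:153--160, 2001.

\bibitem[HQ25]{HQ} Z.~Hua and Z.~Qu. Exactness and effective degree bound of Lasserre's relaxation for polynomial optimization over finite variety. \emph{Math. Oper. Res.}, 2025.

\bibitem[Jel05]{Jel} Z.~Jelonek. On the effective Nullstellensatz. \emph{Invent. Math.}, 162:1--17, 2005.

\bibitem[KMS23]{KMS} T.~Krick, B.~Mourrain, and A.~Szanto. Univariate rational sums of squares. \emph{Rev. Un. Mat. Argentina}, 64:215--237, 2023.

\bibitem[KPS01]{KPS} T.~Krick, L.~M. Pardo, and M.~Sombra. Sharp estimates for the arithmetic Nullstellensatz. \emph{Duke Math. J.}, 109:521--598, 2001.

\bibitem[Las01]{Las} J.~B. Lasserre. Global optimization with polynomials and the problem of moments. \emph{SIAM J. Optim.}, 11:796--817, 2001.

\bibitem[Mei26]{Mei} A.~Meiburg. $\exists\RR\subseteq\mathsf{CH}$. arXiv:2610.10514, 2026.

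\bibitem[Mig82]{Mig} M.~Mignotte. Some useful bounds. In \emph{Computer Algebra: Symbolic and Algebraic Computation}, pages 259--263. Springer, 1982.

\bibitem[MS21]{MS} V.~Magron and M.~Safey El~Din. On exact Reznick, Hilbert--Artin and Putinar's representations. \emph{J. Symbolic Comput.}, 107:221--250, 2021.

\bibitem[MSV23]{MSV} V.~Magron, M.~Safey El~Din, and T.-H. Vu. Sum of squares decompositions of polynomials over their gradient ideals with rational coefficients. \emph{SIAM J. Optim.}, 33:63--88, 2023.

\bibitem[Nak89]{Nak} J.~Nakagawa. Binary forms and orders of algebraic number fields. \emph{Invent. Math.}, 97:219--235, 1989.

\bibitem[O'D17]{OD} R.~O'Donnell. SOS is not obviously automatizable, even approximately. In \emph{ITCS 2017}, LIPIcs 67, 2017.

\bibitem[Par02]{Par} P.~A. Parrilo. An explicit construction of distinguished representations of polynomials nonnegative over finite sets. IfA Technical Report AUT02-02, 2002.

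\bibitem[PP08]{PP} H.~Peyrl and P.~A. Parrilo. Computing sum of squares decompositions with rational coefficients. \emph{Theoret. Comput. Sci.}, 409:269--281, 2008.

\bibitem[Put93]{Put} M.~Putinar. Positive polynomials on compact semi-algebraic sets. \emph{Indiana Univ. Math. J.}, 42:969--984, 1993.

\bibitem[RW17]{RW} P.~Raghavendra and B.~Weitz. On the bit complexity of sum-of-squares proofs. In \emph{ICALP 2017}, LIPIcs 80, 2017.

\bibitem[Som04]{Som} M.~Sombra. The height of the mixed sparse resultant. \emph{Amer. J. Math.}, 126:1253--1260, 2004. arXiv:math/0211449.

\bibitem[SS75]{SS} G.~Scheja and U.~Storch. \"Uber Spurfunktionen bei vollst\"andigen Durchschnitten. \emph{J. Reine Angew. Math.}, 278/279:174--190, 1975.

\bibitem[SY17]{SY} M.~Sombra and A.~Yger. Bounds for multivariate residues and for the polynomials in the elimination theorem. arXiv:1702.05987, 2017.

\bibitem[Tsi92]{Tsi} A.~K. Tsikh. \emph{Multidimensional Residues and Their Applications}. American Mathematical Society, 1992.

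\end{thebibliography}
\end{document}
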